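\documentclass[reqno,a4paper,12pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage{hyperref}
\numberwithin{equation}{section}

\def\R{\mathbb{R}}
\def\Z{\mathbb{Z}}
\def\D{\mathcal{D}}
\def\A{\mathcal{A}}
\def\E{\mathcal{E}}
\def\J{\mathcal{J}}
\def\M{\mathcal{M}}
\def\W{\mathcal{W}}
\def\1{\mathbf{1}}
\def\dH{\dim_{\mathcal{H}}}
\newcommand{\RD}{\mathrm{RapDec}}
\newcommand{\supp}{\operatorname{supp}}
\renewcommand\leq{\leqslant}
\renewcommand\geq{\geqslant}
\renewcommand\hat{\widehat}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}

\begin{document}

\title[Sums of pinned distance sets]{Lebesgue measure of sums of pinned distance sets and a pinned $L^4$ Mattila-type estimate}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that every planar Borel set $E$ of Hausdorff dimension greater than $1$ contains a point $y$ whose pinned distance set
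$$\Delta_y(E):=\{|x-y|:x\in E\}$$
has positive Fourier dimension and satisfies $|\Delta_y(E)+\Delta_y(E)|>0$. No regularity is assumed. Thus the planar pinned Falconer conjecture holds up to one addition; the conjecture itself is not proved here. The main observation is that the microlocal Mattila integral, which controls the second moment of the Fourier transform of the unpinned distance measure, also controls the fourth moment for the pinned one.
\end{abstract}
\maketitle

\tableofcontents

\section{Introduction}

\subsection{The pinned distance problem}
In 1985, Falconer \cite{Fal85} asked how large a set $E\subset\R^d$, $d\geq2$, must be for its distance set
$$\Delta(E):=\{|x-y|:x,y\in E\}$$
to be large. The conjecture named after him, that $\dH E>d/2$ implies $|\Delta(E)|>0$, was proved by OpenAI \cite{OAI26} in a manuscript released in October 2026. Other accounts of the proof are given by Inami-Li-Liang-Liu-Romero Acosta \cite{ILLLR26} and Burstein-Iosevich-Yavicoli \cite{BIY26}. The latter also show that $\Delta(E)$ has positive Fourier dimension, meaning that it carries a probability measure whose Fourier transform has power decay.

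These proofs average over both endpoints of a distance. The pinned problem, which goes back to Peres and Schlag \cite{PS00}, asks for a single point $y\in E$ such that
$$\Delta_y(E):=\{|x-y|:x\in E\}$$
has positive measure. It is still open in the plane. Guth, Iosevich, Ou and Wang \cite{GIOW20}, using Liu's $L^2$-identity \cite{Liu19}, found such a point when $\dH E>5/4$. See \cite{DORZ23} for higher dimensions.

At the conjectured planar threshold $\dH E>1$, two kinds of results are known. The first kind assumes regularity. Liu \cite{Liu26} proved that
$$\dH E>1,\quad \dH E+\dH F>2,\quad \dH F=\dim_PF$$
together imply $|\Delta_y(E)|>0$ for some $y\in F$, where $\dim_P$ is the packing dimension. Gan, Liu and Wu \cite{GLW26} allow a gap between the two dimensions that closes as $\dH E\to1$. The second kind holds for arbitrary sets, but only bounds $\dH\Delta_y(E)$ from below; see Keleti-Shmerkin \cite{KS19}, Stull \cite{Stu22} and Iosevich-Yavicoli \cite{IY26}.

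In this paper we obtain a conclusion about Lebesgue measure for arbitrary sets, with one pin, at the conjectured threshold.

\begin{thm}\label{thm-main}
Let $E,F\subset\R^2$ be Borel sets with $\dH E\geq1$ and $\dH F>1$. Then there is a point $y\in F$ such that
\begin{enumerate}
\item[(i)] $|\Delta_y(E)+\lambda\Delta_y(E)|>0$ for every real $\lambda\neq0$;
\item[(ii)] $\Delta_y(E)$ has positive Fourier dimension.
\end{enumerate}
In particular, if $\dH E>1$, one can take $y\in E$.
\end{thm}

By Steinhaus' theorem, the sum of four copies of $\Delta_y(E)$ then contains an interval. Part (ii) is the pinned version, in the plane, of the result of \cite{BIY26} quoted above. As far as we know, for arbitrary $E=F$ neither conclusion was available below dimension $5/4$. Neither can be deduced from a lower bound on $\dH\Delta_y(E)$, since there are compact subsets of $\R$ of dimension $1$ whose finite sumsets are all null.

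Theorem \ref{thm-main} falls short of the pinned conjecture: we do not prove that $|\Delta_y(E)|>0$. Nor do we claim that the threshold $1$ is sharp for (i) or (ii). For squared distances there is a much easier companion result. It holds in every dimension and its threshold is sharp, but its proof gives no uniform bound on the number of summands.

\begin{prop}\label{prop-square}
Let $E,F\subset\R^d$ be Borel sets with $\dH E>d/2$ and $\dH E+\dH F>d$. Then, for some $y\in F$, the set $\{|x-y|^2:x\in E\}$ has positive Fourier dimension, and so some finite sum of copies of it contains an interval. For $E=F$, the number $d/2$ cannot be lowered.
\end{prop}

\subsection{The Mattila integral and a fourth moment}
Let $\mu,\nu$ be measures on $E,F\subset\R^2$, let $d^y(x):=|x-y|$, and put
$$S(r):=\int_{S^1}|\hat\mu(r\omega)|^2d\sigma(\omega).$$
Mattila \cite{Mat87} reduced the unpinned problem to the integral $\int S(r)^2r\,dr$. Liu's identity reduces the pinned problem to an $L^2(\nu)$ estimate for the extension operator of the circle. Estimates of this kind lose a power on general measures $\nu$. The multi-scale Mizohata-Takeuchi-type estimate in \cite{Liu26} avoids the loss when $\nu$ is regular.

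We use $L^4(\nu)$ instead. Heuristically,
$$\hat{d^y_*\mu}(r)\approx r^{1/2}\int_{S^1}\hat\mu(r\omega)e^{2\pi ir\omega\cdot y}d\sigma(\omega).$$
If $\nu$ is any Frostman measure of dimension greater than $1$, the last integral has $L^4(\nu)$ norm $\lesssim r^{-1/4-\kappa}S(r)^{1/2}$ for some $\kappa>0$. Hence
\begin{equation}\label{heuristic}
\iint_{r\approx R}|\hat{d^y_*\mu}(r)|^4\,dr\,d\nu(y)\lesssim R^{-4\kappa}\int_{r\approx R}S(r)^2r\,dr,
\end{equation}
and the right side is exactly the Mattila integral. The left side is the mean square of the frequency $R$ part of $d^y_*\mu*d^y_*\mu$, a measure on $\Delta_y(E)+\Delta_y(E)$.

The Mattila integral can be large when $\dH E<4/3$ \cite{GIOW20}, so bad directions must be removed on both sides of \eqref{heuristic} in a compatible way. The resulting microlocal Mattila integral is bounded by the descent on scales from \cite{OAI26}. That method is not ours. We also borrow the choice of scales from \cite{ILLLR26}, and the account of OpenAI's two-depth potential from \cite{BIY26}. We include a complete proof because we need a version whose cutoffs do not depend on $\nu$, and in which $\mu$ may have dimension below $1$. The new step is \eqref{heuristic}, made precise in Proposition \ref{prop-good}.

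\subsection*{Notation}
Write $e(z):=e^{2\pi iz}$ and $\hat\mu(\xi):=\int e(-x\cdot\xi)d\mu(x)$. Lebesgue measure is denoted by $|\cdot|$ and arc length on $S^1$ by $\sigma$.

There are three parameters: a large integer $M$, a number $\epsilon>0$ that is small in terms of $M$, and $R=2^N$ with $N$ large in terms of both. Constants in $\lesssim$ do not depend on $N$. We write $X\lessapprox Y$ if $X\lesssim R^{C\epsilon}Y$ with $C$ depending only on $M$. A quantity that is $O_k(R^{-k})$ for every $k$ is called negligible and denoted by $\RD(R)$.

$\D_j$ is the family of half-open dyadic squares of side $2^{-j}$. The square in $\D_j$ containing $x$ is $Q_j(x)$, and $c_Q$ is the center of $Q$. Two squares are adjacent if their closures meet.

For $\theta\in\R/2\pi\Z$, put $\omega_\theta:=(\cos\theta,\sin\theta)$. Let $\A_u$ be the family of the $2^u$ dyadic arcs of $\R/2\pi\Z$. The center of an arc $\tau$ is $\theta_\tau$, and $L\tau$ is its concentric dilate. For $\tau\in\A_u$ we fix smooth functions $\phi_\tau,\chi_\tau$ with values in $[0,1]$, supported in $3\tau$, with $k$-th derivatives $O_k(2^{ku})$, such that $\phi_\tau=1$ on $\tau$ and $\sum_{\tau\in\A_u}\chi_\tau=1$.

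\subsection*{Organization}
Section \ref{sec-prelim} collects the results we quote and a kernel estimate. In Section \ref{sec-GB} we define the good directions and bound the bad part. The microlocal Mattila integral is estimated in Section \ref{sec-Mattila}, and the good part in Section \ref{sec-L4}. Theorem \ref{thm-main} and Proposition \ref{prop-square} are proved in Section \ref{sec-proof}.

\section{Preliminaries}\label{sec-prelim}

A Frostman measure of dimension $s$ is a compactly supported probability measure with $\mu(B(x,r))\lesssim r^s$ for all $x,r$. A Borel set carries one for each $0<s<\dH E$; see \cite{Mat15}. We quote three further results.

\begin{thm}[Orponen \cite{Orp19}]\label{thm-Orponen}
Let $\mu,\nu$ be Frostman measures on $\R^2$ of dimensions $s,t$ with disjoint supports, where $t>1$ and $s+t>2$. Let $\pi^x(y):=\arg(y-x)$. Then, for some $q>1$,
$$\int\|\pi^x_*\nu\|_{L^q}^q\,d\mu(x)<\infty.$$
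\end{thm}

\begin{thm}[Wolff \cite{Wol99}; see \cite{Erd05} for this form]\label{thm-Wolff}
Let $\nu$ be a Frostman measure on $\R^2$ of dimension $t\in(1,2)$. For every $\beta<t/4$ and all $\rho\geq1$,
$$\|\hat{f\,d\sigma}(\rho\,\cdot)\|_{L^2(\nu)}\lesssim\rho^{-\beta}\|f\|_{L^2(\sigma)}.$$
\end{thm}

Call a measure $\mu$ on $[0,1)^2$ of mass at most $1$ \emph{uniform with profile $g$} if $g:\{0,\dots,N\}\to\R$ is $1$-Lipschitz, $g(0)=0$, and
\begin{equation}\label{uniform}
2^{-j-g(j)}\lessapprox\mu(Q)\lessapprox2^{-j-g(j)}
\end{equation}
whenever $0\leq j\leq N$, $Q\in\D_j$ and $\mu(Q)>0$. The next lemma is the decomposition in \cite[Section 3]{KS19}, applied with a block length depending on $\epsilon$ and with the branching function interpolated linearly.

\begin{lem}[Keleti-Shmerkin]\label{lem-KS}
Let $\mu$ be a probability measure on $[0,1)^2$. There are at most $R^{2\epsilon}$ disjoint Borel sets $X$, whose union has measure at least $1-R^{-\epsilon}$, such that each $\mu|_X$ is uniform with some profile.
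\end{lem}

We also use two standard facts.

\begin{itemize}
\item If $\alpha$ is a finite positive measure on $\R$ and $\lambda>0$, then
\begin{equation}\label{collision}
\int_{|r|\leq\lambda}|\hat\alpha(r)|^2dr\approx\lambda\cdot(\alpha\times\alpha)\{|z-z'|\leq\lambda^{-1}\}.
\end{equation}
Replacing $\lambda^{-1}$ by $L\lambda^{-1}$, $L\geq1$, increases the last measure by a factor $O(L)$.
\item (Non-stationary phase) Suppose $a$ is supported in an interval of length $\ell$, on which $|a^{(k)}|\lesssim_k\ell^{-k}$, $|\Phi'|\gtrsim A$, and $|\Phi^{(k)}|\lesssim_kA\ell^{1-k}$ for $k\geq2$. Then $|\int a\,e(\Phi)|\lesssim_k\ell(A\ell)^{-k}$ for all $k$.
\end{itemize}

The following lemma passes from distances to circular averages. It will be used for both unpinned and pinned distances.

\begin{lem}\label{lem-kernel}
Fix $\chi\in C_0^\infty(0,\infty)$. Let $\tau\in\A_U$, let $1\leq\lambda\leq4R$ with $2^{2U}\lessapprox\lambda$, and put
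$$k_{\lambda,\tau}(v):=e(-\lambda|v|)\,\chi(|v|)\,\chi_\tau(\arg v).$$
Then $|\hat{k_{\lambda,\tau}}|\lessapprox\lambda^{-1/2}$. Moreover, for some $L\lessapprox1$, the function $\hat{k_{\lambda,\tau}}$ has negligible $L^1$ norm outside
$$\{-\rho\,\omega_\theta:|\rho-\lambda|\leq L,\ \theta\in L\tau\}.$$
\end{lem}

\begin{proof}
Split $\chi_\tau$ smoothly into pieces on arcs of length $\ell:=\min\{2^{-U},\lambda^{-1/2}\}$, so that $\ell^{-1}\lessapprox\lambda^{1/2}$. Since $\lambda\ell^2\leq1$, the piece of $k_{\lambda,\tau}$ at the angle $\theta$ equals $e(-\lambda\omega_\theta\cdot v)$ times a bump function adapted to a $1\times\ell$ rectangle of direction $\omega_\theta$. Its Fourier transform is $O(\ell)$, and decays rapidly off the dual rectangle centered at $-\lambda\omega_\theta$. The $R^\epsilon$-dilates of these dual rectangles lie in the stated set. They overlap $\lessapprox1$ times, as their centers are $\gtrsim\lambda\ell$ apart.
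\end{proof}

\section{A multi-scale Good-Bad decomposition}\label{sec-GB}

The Good-Bad decomposition originates in \cite{GIOW20}, and its multi-scale form in \cite{Liu26}. Directions that are good for local projections appear earlier in \cite{Orp17,KS19}. In Sections \ref{sec-GB} to \ref{sec-L4}, $\mu$ is a uniform measure with profile $g$, and only squares of positive measure are considered.

\subsection{Selection of scales}
An interval of scales is a set $I=[a,p]\subset[0,N]$ of consecutive integers. Put $n:=\lceil N/M\rceil$. We call $I$ \emph{long} if $p-a\geq4n$, and \emph{short} otherwise. A \emph{cell} is an interval $[kn,(k+1)n]\subset[0,N]$ with $k\in\Z$.

For long $I=[a,p]$, let $I^\circ$ be the union of the cells contained in $[a+1,p-1]$. It is an interval containing $[a+n,p-n]$. Let $j(I)$ be the leftmost minimizer of $g$ on $I^\circ$, and set
$$d(I):=\min\{j(I)-a,\ p-j(I)\}\geq1.$$
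Every $j(I)$ belongs to the set $\J$ of leftmost minimizers of $g$ on cells, and $\#\J\leq M$. For $j\in\J$ and any interval $I$, define
\begin{equation}\label{def-u}
u_j(I):=\max\{d(J):J\subset I\text{ long},\ j(J)=j\},
\end{equation}
with $u_j(I):=0$ if there is no such $J$. This number increases with $I$. If it is positive, then
\begin{equation}\label{u-inside}
[j-u_j(I),\,j+u_j(I)]\subset I.
\end{equation}

\subsection{Good directions}
For $Q\in\D_j$ and $1\leq v\leq\min\{j,N-j\}$, put
\begin{align*}
A_{Q,v}(\theta)&:=2^{j+\min_{[j-v,j]}g}\int_{B(c_Q,\,2^{2+v-j})}\frac{d\mu(x)}{(1+2^j|\omega_\theta^\perp\cdot(x-c_Q)|)^{2}},\\
B_{Q,v}(\theta)&:=\frac{2^{j+v+\min_{[j,j+v]}g}}{\mu(Q)}\iint_{Q\times Q}\frac{d\mu(x)\,d\mu(x')}{(1+2^{j+v}|\omega_\theta\cdot(x-x')|)^{2}}.
\end{align*}
The first measures the mass of a tube through $Q$. The second measures the concentration of a projection of $\mu|_Q$. Let
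$$H_{Q,u}:=\sum_{v=1}^u(A_{Q,v}+B_{Q,v}),\qquad H_{Q,0}:=0.$$
This function is $\pi$-periodic and increases with $u$. Directly from the definitions,
\begin{equation}\label{slow}
H_{Q,u}(\theta')\lesssim(1+2^u|\theta-\theta'|)^2H_{Q,u}(\theta).
\end{equation}

\begin{lem}\label{lem-average}
$\int H_{Q,u}(\theta)\,d\theta\lessapprox1$.
\end{lem}

\begin{proof}
For $w\in\R^2$ we have $\int(1+|\omega_\theta\cdot w|)^{-2}d\theta\lesssim(1+|w|)^{-1}$. Decompose dyadically in $|x-c_Q|$ or $|x-x'|$ and use \eqref{uniform}. The integrals in $A_{Q,v}$ and $B_{Q,v}$ then have averages
$$\lessapprox\sum_{i=j-v}^{j}2^{i-j}2^{-i-g(i)}\qquad\text{and}\qquad\lessapprox\mu(Q)\sum_{i=j}^{j+v}2^{i-j-v}2^{-i-g(i)},$$
respectively. The normalizations cancel these bounds up to a factor $N+1$.
\end{proof}

We use two versions of goodness. A pair $(x,x')$ is \emph{$K$-good for $I$} if
$$H_{Q_j(z),u_j(I)}(\arg(x-x'))\leq K\qquad\text{for }z=x,x'\text{ and all }j\in\J.$$
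For the second version, let $\theta^{(u)}$ be the center of the arc in $\A_u$ containing $\theta$. For $a\in I$ and a threshold $\Lambda\geq1$, define
\begin{equation}\label{def-b}
b_{I,a}^\Lambda(x,\theta):=\prod_{j\in\J,\ j>a}\1\big[H_{Q_j(x),u_j(I)}\big(\theta^{(u_j(I))}\big)\leq\Lambda\big].
\end{equation}
Put $U(I,a):=\max\{u_j(I):j\in\J,\ j>a\}$, or $0$ if this set is empty. With $U=U(I,a)$, the function \eqref{def-b} is constant in $\theta$ on each $\tau\in\A_U$. When $I,a,\Lambda$ are understood, we write
$$d\mu_\tau(x):=b^\Lambda_{I,a}(x,\theta_\tau)\,d\mu(x),\qquad\tau\in\A_U.$$

\subsection{The bad part}
Take $I=[0,N]$ and $a=0$. By Lemma \ref{lem-average} and Chebyshev's inequality, we can fix $\Lambda_0\lessapprox1$ so that, for $\mu$-almost every $x$, the set
$$\mathrm{Bad}(x):=\{\theta:H_{Q_j(x),u_j(I)}(\theta)\geq R^{-\epsilon}\Lambda_0\text{ for some }j\in\J\}$$
has length at most $R^{-\epsilon}$. Define
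\begin{equation}\label{def-m}
m(x,y):=\sum_{\tau\in\A_U}\chi_\tau(\arg(y-x))\,b^{\Lambda_0}_{I,0}(x,\theta_\tau)\in[0,1],
\end{equation}
and let $\mu_{good,y}:=m(\cdot,y)\mu$.

\begin{prop}\label{prop-bad}
For any measure $\nu$ supported away from $\supp\mu$ and any $q>1$, with conjugate exponent $q'$,
$$\int\|\mu-\mu_{good,y}\|\,d\nu(y)\leq R^{-\epsilon/q'}\int\|\pi^x_*\nu\|_{L^q}\,d\mu(x).$$
\end{prop}

\begin{proof}
If $m(x,y)<1$, then $\arg(y-x)\in\mathrm{Bad}(x)$ by \eqref{slow}. Now apply H\"older's inequality for each fixed $x$.
\end{proof}

\section{Estimates of the microlocal Mattila integral}\label{sec-Mattila}

\subsection{Two energies}
Let $I=[l,p]$, $a\in I$ and $U=U(I,a)$. For a threshold $\Lambda$ and an angle $\gamma$, put
$$S(r):=\sum_{Q\in\D_a}\int\Big|\int_Qb^\Lambda_{I,a}(x,\theta)\,e(-r\omega_{\theta+\gamma}\cdot x)\,d\mu(x)\Big|^2d\theta.$$
For $K\geq1$, the \emph{microlocal Mattila integral} is
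$$\M_K(I,a):=\sup_{1\leq\Lambda\leq K,\ |\gamma|\leq K2^{-U}}\ 2^p\int_{2^p/K}^{K2^p}S(r)^2dr.$$

Let $\W_a$ be the set of pairs $(x,x')$ whose squares in $\D_{a-1}$ are adjacent but whose squares in $\D_a$ are not. Such pairs satisfy $2^{-a}\leq|x-x'|\leq6\cdot2^{-a}$. Restrict $\mu\times\mu$ to the pairs in $\W_a$ that are $K$-good for $[a,p]$, and let $\alpha$ be the image of this measure under $|x-x'|$. The \emph{distance energy} is
$$\E_K([a,p]):=2^{a+p}(\alpha\times\alpha)\{|z-z'|\leq2^{-p}\}.$$

Both energies are bounded in terms of one potential. For long $I$, let
$$V(I):=\min\{g(i)+g(i'):i,i'\in I,\ i'-i\geq2n\},\qquad W(I):=V(I)-11n.$$
For short $I=[a,p]$, let $W(I):=2g(a)-8n$.

\begin{prop}\label{prop-Mattila}
If $I=[l,p]$, $a\in I$ and $K\lessapprox1$, then
$$\E_K([a,p])+\M_K(I,a)\lessapprox2^{-W([a,p])}.$$
In particular, $\M_K([0,N],0)\lessapprox2^{11n-2\min g}$.
\end{prop}

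In the rest of this section $K\lessapprox1$, and $K'$ denotes a larger number, still $\lessapprox1$, that may change from line to line. Since $W\leq2N$, negligible errors are harmless and are omitted from the statements. We put $L:=R^\epsilon K$. We also fix a smooth function $0\leq\psi\leq1$, equal to $1$ on $[2^p/K,K2^p]$ and supported in $[2^{p-1}/K,K2^{p+1}]$, such that
\begin{equation}\label{psi}
|\hat\psi(z)|\lesssim_kK2^p(1+2^p|z|/K)^{-k}.
\end{equation}

Given $I,a,\Lambda,\gamma$ as above, write $F_{Q,\tau}(r,\theta):=\hat{\mu_\tau|_Q}(r\omega_{\theta+\gamma})$ for any square $Q$. Then
\begin{equation}\label{S-smooth}
S(r)\leq\widetilde S(r):=\sum_{Q\in\D_a}\sum_{\tau\in\A_U}\int\phi_\tau(\theta)|F_{Q,\tau}(r,\theta)|^2d\theta.
\end{equation}
In the other direction, if $a\leq a'\leq p$ and $1\leq L'\lessapprox1$, then
\begin{equation}\label{drop}
2^p\int_{2^p/L'}^{L'2^p}\Big(\sum_{Q\in\D_{a'}}\sum_{\tau\in\A_U}\int_{L'\tau}|F_{Q,\tau}|^2d\theta\Big)^2dr\lessapprox\M_{K'}(I,a').
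\end{equation}
To see this, cover $L'\tau$ by $O(L')$ translates of $\tau$ and absorb each translation into $\gamma$. This is allowed because $U(I,a')\leq U$. The factors of \eqref{def-b} with $j\leq a'$ do not depend on $x\in Q$, so deleting them can only increase the left side.

\subsection{Four reductions}

\begin{lem}[Removing coarse scales]\label{lem-bottom}
Suppose $j\in\J$, $0<j-a\leq u_j(I)$ and $U(I,a)\leq p-j$. Then
$$\M_K(I,a)\lessapprox2^{g(j)-\min_{[a,j]}g}\,\M_{K'}(I,j).$$
\end{lem}

\begin{proof}
Let $x,x'$ lie in the same square of $\D_a$ and put $v=x-x'$. As $U\geq j-a$,
\begin{equation}\label{freeze}
|\omega_{\theta+\gamma}-\omega_{\theta_\tau}|\,|v|\lesssim K2^{-j}\qquad\text{for }\theta\in3\tau.
\end{equation}
Suppose $|\omega_{\theta_\tau}^\perp\cdot v|\geq L2^{-j}$. Then on $3\tau$ the phase $r\omega_{\theta+\gamma}\cdot v$ has derivative $\gtrsim rL2^{-j}\gtrsim R^\epsilon2^U$ for $r\in\supp\psi$, and higher derivatives $O(r2^{U-j})$. So $\int\phi_\tau(\theta)e(-r\omega_{\theta+\gamma}\cdot v)d\theta$ is negligible.

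For $Q,Q'\in\D_j$, write $Q\sim_\tau Q'$ if they lie in the same square of $\D_a$ and $|\omega^\perp_{\theta_\tau}\cdot(c_Q-c_{Q'})|\leq2L2^{-j}$. We have shown that
$$\widetilde S(r)=\sum_\tau\int\phi_\tau\sum_{Q\sim_\tau Q'}F_{Q,\tau}\overline{F_{Q',\tau}}\,d\theta+\RD(R).$$
Square this identity and integrate against $\psi(r)dr$. Fix the arcs $\tau_1,\tau_2$ and the angles $\theta_1,\theta_2$ in the two factors. By \eqref{psi}, the term with $Q_1\sim_{\tau_1}Q_1'$ and $Q_2\sim_{\tau_2}Q_2'$ is negligible unless
\begin{equation}\label{radial}
|\omega_{\theta_1+\gamma}\cdot(c_{Q_1}-c_{Q_1'})+\omega_{\theta_2+\gamma}\cdot(c_{Q_2}-c_{Q_2'})|\leq L2^{-j}.
\end{equation}
These three conditions define a symmetric relation between $(Q_1,Q_2)$ and $(Q_1',Q_2')$ that does not depend on $r$.

Fix $(Q_1,Q_2)$ with $\mu_{\tau_1}(Q_1)>0$. Then $A_{Q_1,j-a}(\theta_{\tau_1})\lesssim K$ by \eqref{def-b} and \eqref{slow}. Hence the squares $Q_1'\sim_{\tau_1}Q_1$ have total mass $\lessapprox2^{-j-\min_{[a,j]}g}$. By \eqref{uniform} there are $\lessapprox2^c$ of them, where $c:=g(j)-\min_{[a,j]}g$. Once $Q_1'$ is chosen, \eqref{radial}, \eqref{freeze} and $Q_2\sim_{\tau_2}Q_2'$ determine both coordinates of $c_{Q_2'}$ up to $O(L2^{-j})$. So $(Q_1,Q_2)$ is related to $\lessapprox2^c$ pairs.

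Apply $2|XY|\leq|X|^2+|Y|^2$ with $X=F_{Q_1,\tau_1}F_{Q_2,\tau_2}$ and $Y=F_{Q_1',\tau_1}F_{Q_2',\tau_2}$. This gives
$$\int\psi\,\widetilde S^2dr\lessapprox2^c\int\psi\,\Big(\sum_{Q\in\D_j}\sum_\tau\int\phi_\tau|F_{Q,\tau}|^2d\theta\Big)^2dr,$$
and \eqref{drop} completes the proof.
\end{proof}

\begin{lem}[Removing fine scales]\label{lem-top}
Suppose $I=[a,p]$ is long, $j=j(I)$ and $p-j\leq j-a$. Then
$$\E_K(I)\lessapprox2^{g(j)-\min_{[j,p]}g}\,\E_{K'}([a,j]).$$
\end{lem}

\begin{proof}
Put $c:=g(j)-\min_{[j,p]}g$. Let $\Gamma\subset\W_a$ be the union of the products $Q\times Q'$, with $Q,Q'\in\D_j$, that contain a pair in $\W_a$ which is $K$-good for $I$. Fix such a product, and let $\theta$ be the direction of a good pair in it. On $Q\times Q'$,
$$|x-x'|=\omega_\theta\cdot(x-x')+O(2^{a-2j}),\qquad\text{where }2^{a-2j}\leq2^{-p}.$$
Partition the plane into strips $T$ of width $2^{-p}$ perpendicular to $\omega_\theta$. Since $u_j(I)\geq d(I)=p-j$, we have $B_{Q,p-j}(\theta)\leq K$. Therefore
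$$\sum_T\mu(T\cap Q)^2\lessapprox2^{j-p+c}\mu(Q)^2,$$
and the same holds for $Q'$. By Cauchy-Schwarz, for every $z\in\R$,
$$(\mu\times\mu)\{(x,x')\in Q\times Q':\big||x-x'|-z\big|\leq2^{-p}\}\lessapprox2^{j-p+c}\mu(Q)\mu(Q').$$

Let $\alpha'$ be the distance measure of $(\mu\times\mu)|_\Gamma$. Then $\alpha\leq\alpha'$. Summing over the products that contribute, we get
$$\alpha(B(z,2^{-p}))\lessapprox2^{j-p+c}\alpha'(B(z,10\cdot2^{-j})),$$
and so $\E_K(I)\lessapprox2^c\,2^{a+j}(\alpha'\times\alpha')\{|z-z'|\leq2^{-j}\}$.

It remains to check that all pairs in $\Gamma$ are $O(K)$-good for $[a,j]$. By \eqref{u-inside}, only scales $i<j$ matter, and $u_i([a,j])\leq\min\{j-a,u_i(I)\}$. On $Q\times Q'$ the squares $Q_i(x),Q_i(x')$ are constant, while $\arg(x-x')$ varies by $O(2^{a-j})$. So the claim follows from \eqref{slow}.
\end{proof}

\begin{lem}[From $\M$ to $\E$]\label{lem-ME}
Suppose $a<a_1\leq p-2U(I,a)$. Then
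$$\M_K(I,a)\lessapprox\M_{K'}(I,a_1)+\max_{a<i\leq a_1}\E_{K'}([i,p]).$$
\end{lem}

\begin{proof}
Expand $\widetilde S$ as an integral over pairs $(x,x')$ in a common square of $\D_a$. Such a pair either has adjacent squares in $\D_{a_1}$, or belongs to exactly one $\W_i$ with $a<i\leq a_1$. Pairs of the first kind contribute at most
$$9\sum_{Q\in\D_{a_1}}\sum_\tau\int\phi_\tau|F_{Q,\tau}|^2d\theta$$
in absolute value, and \eqref{drop} applies.

Fix $i$. A pair in $\W_i$ with $v=x-x'$ contributes
\begin{equation}\label{pair-kernel}
\sum_\tau b^\Lambda_{I,a}(x,\theta_\tau)\,b^\Lambda_{I,a}(x',\theta_\tau)\int\phi_\tau(\theta)\,e(-r\omega_{\theta+\gamma}\cdot v)\,d\theta.
\end{equation}
Let $\ell:=2^{(i-p)/2}\leq2^{-U}$. Where $\theta+\gamma$ is at distance at least $L\ell$ from $\arg v+\pi\Z$, the phase has derivative $\gtrsim r|v|L\ell\gtrsim R^\epsilon\ell^{-1}$. Its higher derivatives are $O(r|v|)$. By non-stationary phase on intervals of length $\ell$, we may therefore insert a smooth cutoff, independent of $r$, to the set where this distance is at most $2L\ell$. Let $Z_i(r)$ be the resulting contribution of $\W_i$.

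The remaining set of $\theta$ has length $\lessapprox\ell$, and on it $\big||\omega_{\theta+\gamma}\cdot v|-|v|\big|\lessapprox2^{-p}$. The arcs $\tau$ that still occur in \eqref{pair-kernel} lie at distance $\lessapprox2^{-U}$ from $\arg v+\pi\Z$. By \eqref{slow} and \eqref{u-inside}, every pair that still contributes is $K'$-good for $[i,p]$.

Thus $Z_i$ is the Fourier transform of a positive measure $\zeta$ on $\R$ with
$$\zeta(B(z,2^{-p}))\lessapprox\ell\,\alpha(B(|z|,K'2^{-p})),$$
where $\alpha$ is the measure in the definition of $\E_{K'}([i,p])$. By \eqref{collision},
$$2^p\int_{|r|\leq K2^p}|Z_i|^2dr\lessapprox2^{2p}\ell^2(\alpha\times\alpha)\{|z-z'|\leq2^{-p}\}=\E_{K'}([i,p]).$$
There are at most $N$ values of $i$, so the lemma follows.
\end{proof}

\begin{lem}[From $\E$ to $\M$]\label{lem-EM}
Suppose $I=[a,p]$ is long and put $p':=p-\lceil\epsilon N\rceil$. Then, for an absolute constant $C_1$ and some $L'\lessapprox1$,
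$$\E_K(I)\leq C_1\,\E_{C_1K}([a,p'])+L'\M_{K'}(I,a).$$
\end{lem}

\begin{proof}
Let $U=U(I,a)$, so that $2U\leq p-a$ by \eqref{u-inside}. Take $\Lambda$ to be a large absolute multiple of $K$, and consider the weight
$$w(x,x'):=\sum_{\tau\in\A_U}\chi_\tau(\arg(x-x'))\,b^\Lambda_{I,a}(x,\theta_\tau)\,b^\Lambda_{I,a}(x',\theta_\tau)\in[0,1].$$
By \eqref{slow}, it equals $1$ on the pairs that are $K$-good for $I$, and it is supported on pairs that are $O(K)$-good for $I$. Let $\beta$ be the distance measure of $w\cdot(\mu\times\mu)|_{\W_a}$. By \eqref{collision},
$$\E_K(I)\lesssim2^a\int_{|r|\leq2^p}|\hat\beta|^2dr,\qquad2^a\int_{|r|\leq2^{p'}}|\hat\beta|^2dr\lesssim\E_{C_1K}([a,p']),$$
with absolute constants.

By symmetry, it remains to consider $2^{p'}\leq r\leq2^p$. Put $\lambda:=2^{-a}r$ and take $\chi=1$ on $[1,6]$ in Lemma \ref{lem-kernel}. Then
$$\hat\beta(r)=\sum_{\substack{Q,Q'\in\D_a\\Q\times Q'\subset\W_a}}\sum_\tau\iint_{Q\times Q'}k_{\lambda,\tau}(2^a(x-x'))\,d\mu_\tau(x)\,d\mu_\tau(x').$$
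Each $Q$ is paired with $O(1)$ squares $Q'$. By Fourier inversion, Lemma \ref{lem-kernel} and polar coordinates, there is $L''\lessapprox1$ such that
$$|\hat\beta(r)|\lessapprox2^{-2a}\lambda^{-1/2}\,2^p\int_{|\rho-r|\leq L''2^a}S^*(\rho)\,d\rho,$$
where
$$S^*(\rho):=\sum_{Q\in\D_a}\sum_\tau\int_{L''\tau}|\hat{\mu_\tau|_Q}(\rho\omega_\theta)|^2d\theta.$$
Here $\rho\approx r$, because $I$ is long and $\epsilon$ is small in terms of $M$. The bound for $|\hat\beta(r)|$ is $\lessapprox2^{(p-a)/2}$ times an average of $S^*$ around $r$. Hence
$$2^a\int_{2^{p'}}^{2^p}|\hat\beta|^2dr\lessapprox2^p\int_{2^{p'-1}}^{2^{p+1}}S^*(\rho)^2d\rho,$$
and we conclude by \eqref{drop}.
\end{proof}

\subsection{The descent}
The losses in Lemmas \ref{lem-bottom} and \ref{lem-top} are paid for by the growth of $W$.

\begin{lem}\label{lem-potential}
Suppose $[a,p]$ is long.
\begin{enumerate}
\item[(a)] If $I'\subset[a,p]$, then $W(I')\geq W([a,p])$. If moreover $I'$ is short, then $W(I')\geq W([a,p])+n$.
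\item[(b)] Let $J=[h,h']$ be long, $j=j(J)$ and $h\leq a<j<p$. If $a\geq h+n$ or $p\leq h'+n$, then
$$W([j,p])\geq W([a,p])+g(j)-\min_{[a,j]}g.$$
\item[(c)] If $j=j([a,p])$, then
$$W([a,j])\geq W([a,p])+g(j)-\min_{[j,p]}g.$$
\end{enumerate}
\end{lem}

\begin{proof}
(a) This is clear for long $I'$. If $I'$ is short with left endpoint $a'$, then one of $a'\pm2n$ lies in $[a,p]$. So $V([a,p])\leq2g(a')+2n$, which is the claim.

(b) Let $i$ minimize $g$ on $[a,j]$, and put $c:=g(j)-g(i)$. By (a) we may assume $c>0$. Then $i$ lies to the left of $J^\circ$, so $h\leq a\leq i<h+n$. It follows that $p\leq h'+n$ and $c\leq g(h+n)-g(i)\leq n$. If $[j,p]$ is short, (a) now applies. Otherwise let $i'<i''$ realize $V([j,p])$. Then $j\leq i'\leq p-2n\leq h'-n$. Thus $i'\in J^\circ$ and $g(i')\geq g(j)$, which gives
$$V([a,p])\leq g(i)+g(i'')\leq V([j,p])-c.$$

(c) This is the mirror image of the proof of (b) with $J=[a,p]$.
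\end{proof}

\begin{proof}[Proof of Proposition \ref{prop-Mattila}]
By \eqref{uniform}, both $S(r)$ and $(\mu\times\mu)(\W_a)$ are $\lessapprox2^{-a-g(a)}$. So both energies are $\lessapprox2^{2(p-a)-2g(a)}$, which proves the proposition whenever $[a,p]$ is short.

In general we induct on the number $k\leq M$ of points of $\J$ strictly between $a$ and $p$. If $k=0$, then $[a,p]$ is short. Suppose the proposition holds for all smaller values of $k$, and let $[a,p]$ be long.

\medskip
{\bf Step 1: the bound for $\E$.} Let $j=j([a,p])$. If $p-j\leq j-a$, use Lemma \ref{lem-top}, the induction hypothesis on $[a,j]$, and Lemma \ref{lem-potential}(c).

Otherwise $u_j([a,p])\geq j-a$ and $U([a,p],a)\leq(p-a)/2\leq p-j$. So we can use Lemma \ref{lem-bottom}, the induction hypothesis on $[j,p]$, and Lemma \ref{lem-potential}(b) with $J=[a,p]$. They give
$$\M_{K'}([a,p],a)\lessapprox2^{-W([a,p])}.$$
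By Lemma \ref{lem-EM}, we are left with $C_1\E_{C_1K}([a,p'])$. Repeat this step on $[a,p']$, stopping if the interval is short. The process ends after at most $1/\epsilon$ repetitions, and $W$ never decreases by Lemma \ref{lem-potential}(a). The accumulated factor $C_1^{1/\epsilon}$ does not depend on $N$.

\medskip
{\bf Step 2: the bound for $\M$.} Since $[a,p]\subset I$ is long, $U:=U(I,a)\geq1$. By \eqref{def-u} there is a long interval $J=[h,h']\subset I$ such that $j:=j(J)>a$ and $d(J)=u_j(I)=U$. Thus
\begin{equation}\label{J-position}
h\leq j-U,\qquad j+U\leq h'\leq p.
\end{equation}
Put $a_1:=\max\{a,p-2U\}$. If $a_1>a$, apply Lemma \ref{lem-ME}. The distance energies that arise are bounded by Step 1 and Lemma \ref{lem-potential}(a). In either case, it suffices to prove that
$$\M_{K'}(I,a_1)\lessapprox2^{-W([a_1,p])}.$$

This is already known if $[a_1,p]$ is short, and it follows from the induction hypothesis if $a_1\geq j$. So let $[a_1,p]$ be long and $a_1<j$. By \eqref{J-position}, $a_1\geq p-2U\geq j-U\geq h$. Hence $j-a_1\leq u_j(I)$ and $U(I,a_1)=U\leq p-j$. Lemma \ref{lem-bottom} and the induction hypothesis on $[j,p]$ give
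$$\M_{K'}(I,a_1)\lessapprox2^{g(j)-\min_{[a_1,j]}g}\,2^{-W([j,p])}.$$
Finally, if $a_1<h+n$, then $p\leq a_1+2U<h+2U+n\leq h'+n$. So Lemma \ref{lem-potential}(b) applies to $[a_1,p]$ and $J$, and the desired bound follows.

The induction has at most $M$ stages, so all losses are of the form $R^{C\epsilon}$ with $C$ depending only on $M$.
\end{proof}

\section{$L^4$ estimates of the good part}\label{sec-L4}

We first prove the extension estimate behind \eqref{heuristic}. Its first half is the usual $TT^*$ argument; see \cite{Sha21} for related estimates.

\begin{lem}\label{lem-L4}
Let $\nu$ be a Frostman measure on $\R^2$ of dimension $t\in(1,2)$. There is $\kappa=\kappa(t)>0$ such that, for all $\rho\geq1$,
$$\|\hat{f\,d\sigma}(\rho\,\cdot)\|_{L^4(\nu)}\lesssim\rho^{-\frac14-\kappa}\|f\|_{L^2(\sigma)}.$$
\end{lem}

\begin{proof}
Let $\|f\|_2=1$ and $G:=\hat{f\,d\sigma}(\rho\,\cdot)$. Recall that $|\hat\sigma(\xi)|\lesssim|\xi|^{-1/2}$. For a Borel set $Y$, the $TT^*$ argument and Schur's test give
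$$\int_Y|G|^2d\nu\lesssim\sup_y\int_Y(\rho|y-y'|)^{-\frac12}d\nu(y')\lesssim\rho^{-\frac12}\nu(Y)^{1-\frac1{2t}}.$$
The last step follows by splitting the integral at $|y-y'|=\nu(Y)^{1/t}$. Taking $Y$ to be a superlevel set of $|G|$, we obtain $\|G\|_{L^{4t,\infty}(\nu)}\lesssim\rho^{-1/4}$.

Since $2<4<4t$, with $\vartheta:=t/(2t-1)\in(0,1)$ we have
$$\|G\|_{L^4(\nu)}\lesssim\|G\|_{L^2(\nu)}^{1-\vartheta}\|G\|_{L^{4t,\infty}(\nu)}^{\vartheta}.$$
Now use Theorem \ref{thm-Wolff} with $1/4<\beta<t/4$.
\end{proof}

\begin{prop}\label{prop-good}
Let $\nu,\kappa$ be as in Lemma \ref{lem-L4}, and suppose $\operatorname{dist}(\supp\mu,\supp\nu)\gtrsim1$. Then, for some $K\lessapprox1$,
$$\int\!\!\int_{R/4\leq|r|\leq4R}\big|\hat{d^y_*\mu_{good,y}}(r)\big|^4dr\,d\nu(y)\lessapprox R^{-4\kappa}\M_K([0,N],0)+\RD(R).$$
Consequently, the left side is $\lessapprox R^{-4\kappa}\,2^{11n-2\min g}$.
\end{prop}

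\begin{proof}
By symmetry we may assume $r>0$. Use the cutoffs of \eqref{def-m}, for which $2U\leq N$ by \eqref{u-inside}. In Lemma \ref{lem-kernel}, take $\chi$ equal to $1$ at all distances between the two supports. Then
$$G_r(y):=\hat{d^y_*\mu_{good,y}}(r)=\int e(-r|x-y|)\,m(x,y)\,d\mu(x)=\sum_\tau k_{r,\tau}*\mu_\tau(y).$$
Although $\mu_{good,y}$ depends on $y$, this dependence now sits entirely in the convolution kernels. In particular $\hat{G_r}=\sum_\tau\hat{k_{r,\tau}}\,\hat{\mu_\tau}$.

Let $L\lessapprox1$ be as in Lemma \ref{lem-kernel}. By Fourier inversion in polar coordinates,
$$G_r(y)=\int_{|\rho-r|\leq L}\hat{f_{r,\rho}\,d\sigma}(\rho y)\,\rho\,d\rho+\RD(R),$$
where
$$f_{r,\rho}(\omega_\theta):=\sum_\tau\1_{L\tau}(\theta)\,\hat{k_{r,\tau}}(-\rho\omega_\theta)\,\hat{\mu_\tau}(-\rho\omega_\theta).$$
The arcs $L\tau$ overlap $\lessapprox1$ times, and $|\hat{k_{r,\tau}}|\lessapprox R^{-1/2}$. Therefore
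$$\|f_{r,\rho}\|_{L^2(\sigma)}^2\lessapprox R^{-1}S^*(\rho),\qquad S^*(\rho):=\sum_\tau\int_{L\tau}|\hat{\mu_\tau}(\rho\omega_\theta)|^2d\theta.$$
By Minkowski's inequality and Lemma \ref{lem-L4},
$$\|G_r\|_{L^4(\nu)}\lessapprox R^{\frac14-\kappa}\int_{|\rho-r|\leq L}S^*(\rho)^{1/2}d\rho+\RD(R).$$
Raise this to the fourth power, use H\"older's inequality in $\rho$, and integrate in $r$:
$$\int_{R/4}^{4R}\|G_r\|_{L^4(\nu)}^4dr\lessapprox R^{-4\kappa}\cdot R\int_{R/8}^{8R}S^*(\rho)^2d\rho+\RD(R).$$
The first assertion follows from \eqref{drop}, and the second from Proposition \ref{prop-Mattila}.
\end{proof}

\section{Proof of the main results}\label{sec-proof}

\begin{proof}[Proof of Theorem \ref{thm-main}]
Fix $1<t<\dH F$ and let $\kappa=\kappa(t)$. Choose $s<1$ with $s+t>2$ and $2(1-s)\leq\kappa$. Let $\mu,\nu$ be Frostman measures of dimensions $s,t$, supported on compact subsets of $E,F$. After restricting them to small balls and rescaling, we may assume that their supports are disjoint and contained in $[0,1)^2$. Fix $M\geq10+11/\kappa$.

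For large $N$, apply Lemma \ref{lem-KS}. By \eqref{uniform} and the Frostman condition, the profile $g$ of each piece $\mu|_X$ satisfies $2^{-\min g}\lessapprox R^{1-s}$. Define the positive measures
$$\alpha_{N,y}:=\sum_Xd^y_*\big((\mu|_X)_{good,y}\big),\qquad\beta_{N,y}:=d^y_*\mu-\alpha_{N,y}.$$
Sum Proposition \ref{prop-bad} over the disjoint pieces and use Theorem \ref{thm-Orponen}. This gives
$$\int\|\beta_{N,y}\|\,d\nu(y)\leq R^{-\epsilon}+R^{-\epsilon/q'}\int\|\pi^x_*\nu\|_{L^q}\,d\mu(x)\lesssim R^{-\epsilon/q'}.$$
There are $\lessapprox1$ pieces, so Proposition \ref{prop-good} gives
$$\int\!\!\int_{R/4\leq|r|\leq4R}|\hat{\alpha_{N,y}}(r)|^4dr\,d\nu(y)\lessapprox R^{-4\kappa+\frac{11}{M}+2(1-s)}\leq R^{-2\kappa}.$$
Fix $\epsilon$ so small that the left side is $\lesssim R^{-\kappa}$. By Chebyshev's inequality and the Borel-Cantelli lemma, there is $\eta>0$ such that, for $\nu$-almost every $y$ and all $N$ large in terms of $y$,
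\begin{equation}\label{final}
\|\beta_{N,y}\|\leq R^{-\eta},\qquad\int_{R/4\leq|r|\leq4R}|\hat{\alpha_{N,y}}(r)|^4dr\leq R^{-\eta}.
\end{equation}
Fix such a point $y\in F$.

\medskip
{\bf Proof of (ii).} The measure $\alpha_{N,y}$ has mass at most $1$ and is supported in $[0,2]$, so its Fourier transform is $O(1)$-Lipschitz. Hence, for $R\leq|r|\leq2R$, the integral in \eqref{final} is $\gtrsim|\hat{\alpha_{N,y}}(r)|^5$. It follows that
$$|\hat{d^y_*\mu}(r)|\lesssim_y|r|^{-\eta/5}.$$
Since $d^y_*\mu$ is a probability measure on a compact subset of $\Delta_y(E)$, this proves (ii).

\medskip
{\bf Proof of (i).} Fix $\lambda\neq0$, and let a prime denote the image of a measure under multiplication by $\lambda$. The probability measure $\zeta:=d^y_*\mu*(d^y_*\mu)'$ is supported on a compact subset of $\Delta_y(E)+\lambda\Delta_y(E)$. Let $P_N$ be the smooth Littlewood-Paley projection to $R/2\leq|r|\leq2R$. With $N':=N+\lfloor\log_2|\lambda|\rfloor$, put
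$$\zeta_N:=\alpha_{N,y}*(\alpha_{N',y})'.$$
For large $N$, the first bound in \eqref{final} gives $\|P_N(\zeta-\zeta_N)\|_{L^1}\lesssim_\lambda R^{-\eta}$. By Plancherel, Cauchy-Schwarz and the second bound,
$$\|P_N\zeta_N\|_{L^2}^2\lesssim\int_{R/2\leq|r|\leq2R}|\hat{\alpha_{N,y}}(r)|^2\,|\hat{\alpha_{N',y}}(\lambda r)|^2dr\lesssim_\lambda R^{-\eta}.$$
So the Littlewood-Paley series of $\zeta$ converges in $L^1_{loc}$. Hence $\zeta$ is absolutely continuous, and its support has positive Lebesgue measure.
\end{proof}

The last proof is the $TT^*$ argument used for the Schr\"odinger maximal function on fractal measures in \cite{BBCR11}.

\begin{proof}[Proof of Proposition \ref{prop-square}]
Take Frostman measures $\mu,\nu$ on $E,F$ of dimensions $s,t$ with $d-s<t<d/2$. Let $\chi\in C_0^\infty(\R^d)$ equal $1$ on $\supp\mu$. For a measurable choice of $r(y)\in[R,2R]$, put
$$f_y(x):=\chi(x)\,e(-r(y)|x-y|^2).$$
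Write $r=r(y)$ and $r'=r(y')$. Up to sign and an additive constant, the phase of $f_y\overline{f_{y'}}$ is $(r-r')|x|^2-2(ry-r'y')\cdot x$. By stationary and non-stationary phase,
$$|\langle f_y,f_{y'}\rangle|\lesssim(1+|r-r'|+|ry-r'y'|)^{-d/2}\lesssim(1+R|y-y'|)^{-d/2}.$$
So, if $\|h\|_{L^2(\nu)}=1$ and $G:=\int h(y)f_y\,d\nu(y)$, Schur's test gives $\|G\|_2^2\lesssim R^{-t}$. The function $\hat G$ is negligible outside a ball of radius $O(R)$, and the integral of $|\hat\mu|^2$ over this ball is $\lesssim R^{d-s}$. Hence $|\int G\,d\mu|^2\lesssim R^{d-s-t}$. By duality,
$$\int\sup_{R\leq r\leq2R}\Big|\int e(-r|x-y|^2)\,d\mu(x)\Big|^2d\nu(y)\lesssim R^{d-s-t}.$$
By the Borel-Cantelli lemma, for $\nu$-almost every $y$ the image of $\mu$ under $x\mapsto|x-y|^2$ has power Fourier decay. A large convolution power of it has a continuous density, so the corresponding sumset contains an interval.

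For sharpness, let $s<d/2$. Falconer \cite{Fal85} constructed a compact set $E$ of dimension $s$ that lies within distance $q^{-d/s}$ of $q^{-1}\Z^d$ for infinitely many integers $q$. Every sum of $k$ squared distances in $E$ is within $O(kq^{-d/s})$ of $q^{-2}\Z$. So the set of these sums has measure $O_k(q^{2-d/s})$, which tends to $0$.
\end{proof}

\end{document}
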